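\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\LL}{\mathcal L}
\newcommand{\BB}{\mathcal B}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\CC}{\mathcal C}
\newcommand{\RR}{\mathbb R}
\newcommand{\HH}{\widetilde H}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Zakharov--Kuznetsov Equation with Rough Boundary Data]
{Zakharov--Kuznetsov Equation in a Rectangle with Boundary Data of Almost Minimal Regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 35Q53; Secondary 35B45}
\keywords{Zakharov--Kuznetsov equation, initial-boundary value problem, global solution, boundary layer, induction on scales}

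\begin{abstract}
The two-dimensional Zakharov--Kuznetsov equation is studied in a rectangle with an initial function from $L_2$ and Dirichlet data from $H^{\tau,s}_{t,y}$ of arbitrary size. For Neumann or periodic conditions in the transverse variable, global well-posedness is proved for all $\tau\geq1/3$, $s\geq1$ except the single point $(1/3,1)$, and is disproved if $\tau<1/3$ or $s<1$. It was previously known for $\tau>1/2$, $s>3/2$. For Dirichlet or mixed transverse conditions the same range is obtained if near the corners the data belong to $H^{s_1/3,s_1}$, $s_1>5/4$.
\end{abstract}

\maketitle

\section{Introduction. Description of main results}\label{S1}

The Zakharov--Kuznetsov equation (ZK)
\begin{equation}\label{1.1}
u_t+bu_x+u_{xxx}+u_{xyy}+uu_x=f(t,x,y),\qquad b\in\RR,
\end{equation}
is a two-dimensional analogue of the Korteweg--de~Vries equation (KdV) which comes from plasma physics \cite{ZK}. Let $\Omega=(0,R)\times(0,L)$, $Q_T=(0,T)\times\Omega$ and $B_T=(0,T)\times(0,L)$, where $T>0$ is arbitrary. We supplement \eqref{1.1} in $Q_T$ with the conditions
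\begin{gather}
u|_{t=0}=u_0,\label{1.2}\\
u|_{x=0}=\mu_0,\quad u|_{x=R}=\nu_0,\quad u_x|_{x=R}=\nu_1\label{1.3}
\end{gather}
and with one of the following conditions in the transverse variable:
\begin{equation}\label{1.4}
\begin{aligned}
&a)\ u|_{y=0}=u|_{y=L}=0, && b)\ u_y|_{y=0}=u_y|_{y=L}=0,\\
&c)\ u|_{y=0}=u_y|_{y=L}=0, && d)\ u\text{ is $L$-periodic in }y.
\end{aligned}
\end{equation}

For zero data in \eqref{1.3}, global solutions were constructed in \cite{STW,DL}. Nonzero data were treated by Faminskii \cite{F}. Traces of solutions to the linear equation with initial functions from $L_2$ have exactly $1/3$ of a derivative in $t$ and one derivative in $y$ \cite{F08}, so the natural class for $\mu_0,\nu_0$ is $H^{1/3,1}$. However, global well-posedness in \cite[Theorem~1.1]{F} requires $\mu_0,\nu_0\in H^{s/3,s}$ with $s>3/2$. The same restriction appears for a half-strip in \cite{F18}. Later papers on the half-strip deal with smoother solutions \cite{F19} or with solutions local in time \cite{AD}, and we know of no global result for large data below $s=3/2$. The purpose of this paper is to reduce the gap between $s=3/2$ and $s=1$.

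Our notation is close to that of \cite{F}. Let $L_p=L_p(\Omega)$. For $j=1,2$ let $\HH^j$ consist of the functions from $H^j(\Omega)$ satisfying those conditions in \eqref{1.4} which involve derivatives of order less than $j$. Put
$$
X(Q_T)=C([0,T];L_2)\cap L_2(0,T;\HH^1),\qquad \LL=\partial_t+\partial_x^3+\partial_x\partial_y^2 .
$$
Let $e_l(y)$, $l\geq1$, be the orthonormal eigenfunctions of $-d^2/dy^2$ on $(0,L)$ under conditions \eqref{1.4}, with eigenvalues $\lambda_1\leq\lambda_2\leq\dots$. For $B=\RR\times(0,L)$ and $\tau,s\geq0$ the space $\HH^{\tau,s}(B)$ is defined by the norm
$$
\Bigl(\sum_l\int_\RR(|\theta|^\tau+l^s)^2|\widehat\mu(\theta,l)|^2d\theta\Bigr)^{1/2},\qquad
\widehat\mu(\theta,l)=\iint_Be^{-i\theta t}e_l(y)\mu\,dtdy,
$$
and $\HH^{\tau,s}(B_T)$ is the space of restrictions.

\begin{definition}[\cite{F}]\label{D1.1}
A function $u\in X(Q_T)$ is a weak solution to problem \eqref{1.1}--\eqref{1.4} if
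\begin{multline*}
\iiint_{Q_T}\bigl[u(\LL\phi+b\phi_x)+\tfrac12u^2\phi_x+f\phi\bigr]dxdydt+\iint_\Omega u_0\phi|_{t=0}\,dxdy\\
+\iint_{B_T}\bigl[\mu_0\phi_{xx}|_{x=0}-\nu_0\phi_{xx}|_{x=R}+\nu_1\phi_x|_{x=R}\bigr]dydt=0
\end{multline*}
whenever $\phi\in L_2(0,T;\HH^2)$, $\phi_t,\phi_{xxx},\phi_{xyy}\in L_2(Q_T)$ and $\phi|_{t=T}=\phi|_{x=0}=\phi_x|_{x=0}=\phi|_{x=R}=0$.
\end{definition}

We call the problem well-posed in $X(Q_T)$ if a weak solution exists, is unique, and depends on the data Lipschitz continuously on bounded sets.

In the cases a) and c) fix $\zeta\in C^\infty[0,L]$ equal to $1$ near each endpoint at which \eqref{1.4} is a Dirichlet condition. The support of $\zeta$ may lie in an arbitrarily small neighborhood of these endpoints.

\begin{theorem}\label{T1.1}
Let $\tau\geq1/3$, $s\geq1$ and $(\tau,s)\neq(1/3,1)$. Let $u_0\in L_2$, $f\in L_1(0,T;L_2)$, $\nu_1\in L_2(B_T)$ and $\mu_0,\nu_0\in\HH^{\tau,s}(B_T)$. In the cases a) and c) assume also that $\zeta\mu_0,\zeta\nu_0\in\HH^{s_1/3,s_1}(B_T)$ for some $s_1>5/4$, and include these norms in the norm of the data. Then problem \eqref{1.1}--\eqref{1.4} is well-posed in $X(Q_T)$.
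\end{theorem}

\begin{remark}
In the scale $\HH^{s/3,s}$ the condition $s>3/2$ of \cite{F} is thus replaced by $s>1$ in the cases b) and d). In the cases a) and c) it is replaced by $s>5/4$, and by $s>1$ away from the corners. The natural regularity $\tau=1/3$ is admitted as soon as $s>1$, and the natural regularity $s=1$ as soon as $\tau>1/3$. Data independent of $y$ give global well-posedness for KdV on $(0,R)$ with $\mu_0,\nu_0\in H^{1/3}(0,T)$.
\end{remark}

\begin{theorem}\label{T1.2}
Let $\tau<1/3$ or $s<1$. Then in each of the cases a)--d) there is a sequence of smooth solutions whose norms in $X(Q_T)$ tend to infinity, while the data $(u_0,\mu_0,\nu_0,\nu_1,f)$ tend to zero in
$L_2\times\HH^{\tau,s}(B_T)^2\times L_2(B_T)\times L_1(0,T;L_2)$.
\end{theorem}

\begin{remark}
In the cases b) and d) these theorems settle the question for every pair $(\tau,s)$ except $(1/3,1)$. We do not prove global existence at that point. Nor do we know whether the additional assumption at the corners in the cases a) and c) is necessary.
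\end{remark}

Let us describe the method. As in \cite{F}, we write $u=U+\psi$, where $\psi$ carries the Dirichlet data. The $L_2$-norm of $U$ then grows through the integral of $\psi_xU^2$. The condition $s>3/2$ ensures that $\psi_x\in L_2(0,T;L_\infty)$. We use instead that the part of $\psi$ of frequency $N$ lives in a boundary layer of width $1/N$, and show that on time average the solution cannot concentrate there. In the cases b) and d) the estimate is
\begin{equation}\label{1.5}
\int_0^T\!\!\int_0^L\!\!\int_0^\rho U^2dxdydt\leq C_\eps\rho^{1-\eps}M^2,\quad
M^2=1+\max_t\|U\|_{L_2}^2+\|U_x|_{x=0}\|^2_{L_2(B_T)}.
\end{equation}
The essential point is that $C_\eps$ does not depend on $M$, so Gronwall's lemma applies. The usual local smoothing estimate gives only $C\rho^2M^4$.

Several known ideas enter the proof of \eqref{1.5}. Boxes where the rescaled solution is small are handled in the spirit of $\eps$-regularity \cite{CKN}, by Kato's smoothing identity \cite{K} with tilted weights as in \cite{CMPS}. Where it is large we use the sign of the flux $u^2/2$, as in the test function method \cite{MP} and the virial estimates of \cite{MuP,MMPP}. The intermediate case is the main one. It rests on a test function which combines the Poisson kernel with a dispersive wave. The three cases are joined by induction on scales, a device from Fourier restriction theory (see \cite{W}).

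An integral sign without differentials means integration in $(t,x,y)$, and $\nabla=(\partial_x,\partial_y)$. The letters $K,\Lambda,N$ denote numbers from $\{1,2,4,\dots\}$. Fix an even $\varphi\in C_0^\infty(-2,2)$ with $0\leq\varphi\leq1$ and $\varphi=1$ on $[-1,1]$. Put $\varphi_1=\varphi$ and $\varphi_N(\eta)=\varphi(\eta/N)-\varphi(2\eta/N)$ for $N\geq2$. The plane of the variable $z=(t,y)$ is equipped with the metric given by $|z|=\max(|t|^{1/3},|y|)$. We write $\BB(z,r)$ for an open ball, $S^r$ for the open $r$-neighborhood of a set $S$, and
$$
\QQ(z,r)=\{(t,x,y):(t,y)\in\BB(z,r),\ 0\leq x<r\},\quad
\Theta_r=\varphi\Bigl(\frac{2t}{r^3}\Bigr)\varphi\Bigl(\frac{2x}r\Bigr)\varphi\Bigl(\frac{2y}r\Bigr).
$$
Besides Hardy's inequality, we use the interpolating inequalities
\begin{equation}\label{1.6}
\|v\|^2_{L_4}\leq C\|v\|_{L_2}\|v\|_{H^1},\qquad \|v\|^3_{L_3}\leq C\|v\|^2_{L_2}\|v\|_{H^1}.
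\end{equation}
For $v\in H^1(\RR^2)$ they hold with $\|\nabla v\|_{L_2}$ in place of $\|v\|_{H^1}$. In particular, $X(Q_T)\subset L_4(Q_T)$.

Section~\ref{S2} contains the linear results. The boundary layer is studied in Section~\ref{S3}. Theorems~\ref{T1.1} and~\ref{T1.2} are proved in Sections~\ref{S4} and~\ref{S5}.

\section{Auxiliary linear problems}\label{S2}

Even reflection across $y=L$ will reduce the case b) to d) and the case c) to a). So in this section only the cases a) and d) are considered. We begin with the problem
\begin{equation}\label{2.1}
\LL v+bv_x=f_0+f_{1x},\quad v|_{t=0}=v_0,\quad v|_{x=0}=v|_{x=R}=0,\quad v_x|_{x=R}=\gamma_R
\end{equation}
under conditions \eqref{1.4}.

\begin{lemma}[{\cite[Lemma~2.11]{F}}]\label{L2.1}
Let $v_0\in L_2$, $\gamma_R\in L_2(B_T)$, $f_0\in L_1(0,T;L_2)$, $f_1\in L_2(Q_T)$. Then \eqref{2.1} has a unique weak solution $v\in X(Q_T)$, the derivative $v_x$ has a generalized trace $\gamma_0\in L_2(B_T)$ at $x=0$, and for $t_0\leq T$
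$$
\|v\|_{X(Q_{t_0})}+\|\gamma_0\|_{L_2(B_{t_0})}\leq C\bigl(\|v_0\|_{L_2}+\|\gamma_R\|_{L_2(B_T)}+\|f_0\|_{L_1(0,t_0;L_2)}+\|f_1\|_{L_2(Q_{t_0})}\bigr).
$$
\end{lemma}

In \cite{F} the pair $(v,\gamma_0)$ is obtained as a limit of smooth solutions and their traces. Therefore integration by parts and passage to the limit give
\begin{multline}\label{2.2}
\iint_\Omega vZ\,dxdy\Big|_0^{t_0}+\iint_{B_{t_0}}\bigl(\gamma_0Z_x|_{x=0}-\gamma_RZ_x|_{x=R}\bigr)dz\\
=\int_{Q_{t_0}}\bigl[v\LL Z+(bv-f_1)Z_x+f_0Z\bigr],
\end{multline}
\begin{multline}\label{2.3}
\iint_\Omega v^2\phi\,dxdy\Big|_0^{t_0}+\iint_{B_{t_0}}\bigl(\gamma_0^2\phi|_{x=0}-\gamma_R^2\phi|_{x=R}\bigr)dz
+\int_{Q_{t_0}}\bigl[(3v_x^2+v_y^2)\phi_x+2v_xv_y\phi_y\bigr]\\
=\int_{Q_{t_0}}\bigl[v^2(\LL\phi+b\phi_x)+2f_0v\phi-2f_1(v\phi)_x\bigr].
\end{multline}
Here $Z,\phi\in C^3$, the function $Z$ satisfies \eqref{1.4} and vanishes at $x=0$ and $x=R$, and $\phi$ is periodic in the case d).

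Next we introduce a variant of the boundary potential of \cite{F18}. Let $\xi$ be the real root of $\xi^3+(1+\eta^2)\xi=\theta$ and
$$
\varkappa(\theta,\eta)=i\xi/2+(1+\eta^2+3\xi^2/4)^{1/2},\quad\text{so that}\quad \varkappa^3-(1+\eta^2)\varkappa=i\theta .
$$
Extend a function $\mu$ on $B$ to all $y$: periodically in the case d), and as an odd $2L$-periodic function in the case a). Let $\mu_{K\Lambda}$ be the result of applying the Fourier multiplier $\varphi_K(\theta^{1/3})\varphi_\Lambda(\eta)$ to $\mu$. Let $J_{K\Lambda}(\cdot,x,\cdot)$ be the result of applying $e^{-\varkappa x}$ to $\mu_{K\Lambda}$. Denote by $\mu_N$ and $J_N$ the sums of these functions over $\max(K,\Lambda)=N$, and put
$$
J(t,x,y;\mu)=\sum_NJ_N .
$$
In the case a) let $d(y)=\min(y,L-y)$ and choose $d_0>0$ so that $\zeta(y)=1$ for $d(y)\leq2d_0$.

\begin{lemma}\label{L2.2}
Let $\mu\in\HH^{1/3,1}(B)$.

1) The series for $J$ converges in $X(Q_T)\cap L_2(0,T;L_\infty)$ and, with all derivatives, uniformly for $x\geq x_0>0$. The series for $J|_{x=0}=\mu$ and $J_x|_{x=0}$ converge in $L_2(B)$. All these norms, as well as $\sup(x|J|+x^2|J_x|)$, are bounded by $C\|\mu\|_{\HH^{1/3,1}}$. Moreover, $\LL J=J_x$.

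2) Let $N=\max(K,\Lambda)$ and $I_q=[qK^{-3},(q+1)K^{-3}]$, $q\in\mathbb Z$. Then
$$
|\partial_xJ_{K\Lambda}|\leq Ne^{-cNx}g_q\ \text{ for }t\in I_q,\quad\text{where}\quad \sum_qg_q^2\leq CK^3\Lambda\|\mu_{K\Lambda}\|^2_{L_2(B)}.
$$

3) In the case a), if $\zeta\mu\in\HH^{s_1/3,s_1}(B)$, then for $d(y)\leq d_0$
$$
|\partial_xJ_N|\leq Ne^{-cNx}\min(1,Nd(y))\,h_N(t),
$$
where $\|h_N\|_{L_2(\RR)}\leq CN^{1/2-s_1}(\|\zeta\mu\|_{\HH^{s_1/3,s_1}}+\|\mu\|_{L_2(B)})$.
\end{lemma}

\begin{proof}
If $1+\eta^2$ is replaced by $\lambda^2+\eta^2$, then $\varkappa$ becomes a smooth function of $(\theta,\eta,\lambda)\neq0$, homogeneous of degree $1$ with weights $(3,1,1)$. Hence for $1+|\theta|^{1/3}+|\eta|\sim N$ we have $\Re\varkappa\geq cN$ and $|\partial_\theta^i\partial_\eta^j\varkappa|\leq CN^{1-3i-j}$. It follows that $\partial_x^i\partial_y^jJ_{K\Lambda}$ can be written as a convolution in $z$ of $\mu$, and also of $\mu_{K\Lambda}$, with a kernel not exceeding
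\begin{equation}\label{2.4}
C_pN^{i+j}e^{-cNx}K^3\Lambda(1+K^3|t|+\Lambda|y|)^{-p}\qquad\text{for every }p.
\end{equation}
The same holds for $J_N$ and $\mu_N$ with $K=\Lambda=N$ in \eqref{2.4}.

The sequence $a_N=N\|\mu_N\|_{L_2(B)}$ is square summable. The norms of $\partial_x^i\partial_y^jJ_N(\cdot,x,\cdot)$ in $L_2$, $L_2^tL_\infty^y$, $L_\infty^tL_2^y$ and $L_\infty$ do not exceed $Ca_NN^{i+j}e^{-cNx}$ multiplied by $N^{-1}$, $N^{-1/2}$, $N^{1/2}$ and $N$ respectively. Since \eqref{2.4} decreases in $x$, also $\|J_N\|_{L_2(\RR;L_\infty)}\leq Ca_NN^{-1/2}$. Together with
$$
\Bigl\|\sum_Na_NN^{1/2}e^{-cNx}\Bigr\|^2_{L_2(\RR_+)}\leq C\sum_{N,N'}a_Na_{N'}\frac{(NN')^{1/2}}{N+N'}\leq C\sum_Na_N^2
$$
and the equation for $\varkappa$, this gives 1). By \eqref{2.4} and the Cauchy--Schwarz inequality, 2) holds with
$$
g_q^2=CK^3\Lambda\iint_B(1+|K^3t-q|)^{-2}\mu_{K\Lambda}^2\,dz.
$$
For 3), apply \eqref{2.4} separately to $(\zeta\mu)_N$ and to $(1-\zeta)\mu$. The latter function vanishes within the distance $d_0$ of the points under consideration, which gains any power of $N$. We obtain $|\partial_x\partial_y^jJ_N|\leq N^{1+j}e^{-cNx}h_N(t)$ for $j=0,1$. It remains to note that $\partial_xJ_N=0$ at $y=0$ and $y=L$.
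\end{proof}

Now we construct the principal test function. Put $\varrho=1+x+|z|$ and
\begin{gather*}
q_N=N^{-2}\bigl(1+|t|+N^{-2}x+N|y|\bigr)^{-6},\qquad
\widetilde q_N=\frac{N^2+N^3|y|}{x^2}\,1_{\Gamma_N},\\
\Gamma_N=\{x\geq N^2,\ \ N^3|y|\leq2x,\ \ x/10\leq N^2|t|\leq10x\}.
\end{gather*}
For a function $Z$ defined for $x\geq0$ let
$$
[Z]_1=\sup_t\|Z_x\|_{L_1^{x,y}},\qquad [Z]_2=\sup_t\|Z\|_{L_2^{x,y}}+\|Z_x|_{x=0}\|_{L_2^{t,y}}.
$$

\begin{lemma}\label{L2.3}
For every natural $\ell$ and $D\geq16^\ell$ there are smooth functions $Z,\Psi,\Psi'$ with compact supports in $\QQ(0,D)$ such that $Z|_{x=0}=0$, $\LL Z=\Psi+\Psi'$ and, with absolute constants,
\begin{gather}
Z_x\geq c\sum_{i=0}^{\ell-1}4^ix\,1_{\QQ(0,2^{-i})}-C\Bigl(\varrho^{-2}+D^{-1}+\sum_{2\leq N\leq2^\ell}(q_N+\widetilde q_N)\Bigr),\label{2.5}\\
[Z]_1\leq C\ell D\ln D,\qquad[Z]_2\leq CD,\qquad\int(\varrho\Psi')^2\leq C,\label{2.6}\\
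(1+\theta^2+\eta^2)|\widehat\Psi(\theta,x,\eta)|\leq C16^\ell/D.\label{2.7}
\end{gather}
Here the Fourier transform is taken in $z$.
\end{lemma}

\begin{proof}
Let $\beta_0\in C_0^\infty(-1,1)$ be the Fourier transform of an even probability density $p_0$, and let $\beta(\eta)=\beta_0(2^{-\ell}\eta)(1-\varphi(\eta))$. Then $\beta=\sum_{2\leq N\leq2^\ell}\beta_0(2^{-\ell}\eta)\varphi_N(\eta)$. Let $w\geq0$ be a Schwartz function with $w\geq1$ on $[-1,1]$ and $\widehat w$ supported in $[-c_0,c_0]$, where the small constant $c_0$ is chosen below. Let now $\xi$ be the real root of $\xi^3+\xi\eta^2=\theta$. Define
\begin{gather*}
H=\int_0^\infty e^{-\eta x}\cos(\eta y)\beta(\eta)\frac{d\eta}\eta,\qquad
V=\frac1{2\pi}\Re\int_\RR\!\int_0^\infty e^{i(\theta t+\xi x+\eta y)}\widehat w(\theta)\beta(\eta)\frac{d\eta}\eta\,d\theta,\\
Z=\Theta_D(V-wH),\qquad\Psi=\LL(\Theta_DV),\qquad\Psi'=-\LL(\Theta_DwH).
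\end{gather*}
Then $\LL V=0$, $\LL(wH)=w'H$, and $V=wH$ at $x=0$.

\emph{The function $H$.} Derivatives of order $j$ of the $N$-th dyadic part of $H$ do not exceed $C_pN^j(1+Nx+N|y|)^{-p}$. Hence $|H|\leq C(x+|y|)^{-1/2}$, and for $x+|y|\geq1$ all derivatives of $H$ decrease rapidly, uniformly in $\ell$. This gives the bound for $\Psi'$. Further, $|H_x|\leq C/(2^{-\ell}+x)$ and
$$
-H_x\geq\int_\RR\frac{x\,p_0(y')\,dy'}{x^2+(y-2^{-\ell}y')^2}-2\geq\frac{cx}{(2^{-\ell}+x+|y|)^2}-2 .
$$
Using this for $x+|y|\leq2$ and the rapid decrease elsewhere, we get
\begin{equation}\label{2.8}
-wH_x\geq c\sum_{i=0}^{\ell-1}4^ix\,1_{\QQ(0,2^{-i})}-C\varrho^{-2}.
\end{equation}

\emph{The function $V$.} In its $N$-th dyadic part $V_N$ replace $(\eta,\xi)$ by $(N\eta,N^{-2}\xi)$ and put $x'=N^{-2}x$, $y'=Ny$. The amplitude becomes uniformly smooth and is supported in $|\theta|\leq c_0$, $1/2\leq\eta\leq2$. The phase becomes
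$$
\Phi=\theta t+\eta y'+\xi x',\qquad N^{-6}\xi^3+\xi\eta^2=\theta .
$$
The function $\xi$ is smooth in $(\theta,\eta)$ and in the parameter $N^{-6}\in[0,1]$. At $\theta=0$ we have $\xi_\theta=\eta^{-2}$ and $\xi_\eta=0$, and the Hessian determinant of $\xi$ equals $-4\eta^{-6}$. Choose $c_0\leq1$ so that on the support $1/5\leq\xi_\theta\leq4$, $|\xi_\eta|\leq1$ and the Hessian is uniformly nondegenerate. By the stationary phase estimate \cite[Ch.~VIII]{St}, any integral with this phase and such an amplitude is $O((1+x')^{-1})$ uniformly in $t,y',N$. In particular,
\begin{equation}\label{2.9}
|V|\leq C4^\ell/(1+x).
\end{equation}
Next, $\xi=g\xi_\eta$ with the smooth factor $g=-(3N^{-6}\xi^2+\eta^2)/(2\eta)$. So $x'\partial_{x'}e^{i\Phi}=g(\partial_\eta-iy')e^{i\Phi}$, and integration by parts yields
$$
|\partial_{x'}V_N|\leq C(1+|y'|)/x'^2 .
$$
Outside the set $\{x'/10\leq|t|\leq10x',\ |y'|\leq2x'\}$ we have $|\nabla_{\theta,\eta}\Phi|\geq c(|t|+x'+|y'|)$, so there $\partial_{x'}V_N$ decreases rapidly. Since it is also bounded, we conclude that $|\partial_xV_N|\leq C(q_N+\widetilde q_N)$.

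By \eqref{2.9}, $|(V-wH)\partial_x\Theta_D|\leq C/D$. Together with \eqref{2.8} this proves \eqref{2.5}. We also get $|Z_x|\leq C\ell/(2^{-\ell}+x)$, whence the bound for $[Z]_1$. By \eqref{2.9} and Plancherel's theorem, $[Z]_2\leq C(4^\ell D^{1/2}+2^\ell)\leq CD$.

Finally, $(1-\partial_t^2-\partial_y^2)\Psi$ is a sum of products of two factors. The first is a derivative of $\Theta_D$ of positive order, and its Fourier transform has $L_1$-norm at most $C/D$. The second is a derivative of $V$ of order at most $4$, and its Fourier transform is bounded by $C16^\ell$. This proves \eqref{2.7}.
\end{proof}

\section{Estimates in a boundary layer}\label{S3}

The results of this section are local in $y$. Fix $A\geq1$. Let $t_0>0$ and let $I\subset\RR$ be an open interval. Consider a function $U$ on $[0,t_0]\times(0,R/2)\times I$ which belongs to $C([0,t_0];L_2)\cap L_2(0,t_0;H^1)$ on bounded ranges of $y$ and vanishes at $x=0$. Let $m$ be a Borel measure on $\RR\times I$ which is finite on bounded sets.

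\begin{definition}\label{D3.1}
The pair $(U,m)$ is admissible if there are functions $a(t,x,y)$, $F(t,x,y)$ and $\gamma(t,y)$ with the following properties. First,
\begin{gather}
x|a|+x^2|a_x|\leq A,\qquad\|a\|_{L_2(0,t_0;L_\infty)}\leq A,\notag\\
\|1_S\gamma\|^2_{L_2}+\|1_SF\|^2_{L_1(0,t_0;L_2)}+\|(1_SU)|_{t=0}\|^2_{L_2}+\|(1_SU)|_{t=t_0}\|^2_{L_2}\leq m(S)\label{3.1}
\end{gather}
for all Borel sets $S\subset\RR\times I$. Second, for $t_1\leq t_0$, with time integration over $(0,t_1)$,
\begin{equation}\label{3.2}
\iint UZ\,dxdy\Big|_0^{t_1}+\iint\gamma Z_x|_{x=0}\,dz=\int\bigl[U\LL Z+(\tfrac12U^2+aU)Z_x+FZ\bigr],
\end{equation}
\begin{multline}\label{3.3}
\iint U^2\phi\,dxdy\Big|_0^{t_1}+\iint\gamma^2\phi|_{x=0}\,dz+\int\bigl[(3U_x^2+U_y^2)\phi_x+2U_xU_y\phi_y\bigr]\\
=\int\bigl[U^2\LL\phi+\tfrac23U^3\phi_x+(a\phi_x-a_x\phi)U^2+2FU\phi\bigr]
\end{multline}
for all $Z,\phi\in C^3$ with compact supports in $\RR\times[0,R/2)\times I$ and $Z|_{x=0}=0$.
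\end{definition}

We extend $U$ by zero to $t\notin[0,t_0]$. Constants in this section depend only on $A$ and $R$, and all balls are assumed to lie in $\RR\times I$.

Note that $U^2/4-a^2\leq U^2/2+aU\leq U^2+a^2$. Suppose that $Z$ vanishes for $z\notin S$ and $Z_x\geq p-q$, where $p,q\geq0$. Then \eqref{3.1} and \eqref{3.2} yield
\begin{equation}\label{3.4}
\frac14\int pU^2\leq\int qU^2+\Bigl|\int U\LL Z\Bigr|+A^2[Z]_1+3m(S)^{1/2}[Z]_2 .
\end{equation}
Introduce the measures $P_r$ and the quantities $E$, $W$ by
\begin{gather*}
P_r(S)=\frac1r\iint_S\int_0^rU^2dxdz+r^2m(S),\\
E(z,r)=P_r(\BB(z,r)),\qquad W(z,r)=\frac1{r^2}\int_{\QQ(z,r)}xU^2 .
\end{gather*}
They are invariant under the scaling $U\mapsto\lambda^2U(\lambda^3t,\lambda x,\lambda y)$, in which radii are divided by $\lambda$ and the image of $m$ is multiplied by $\lambda^2$. Obviously,
\begin{equation}\label{3.5}
P_\rho\leq(r/\rho)P_r\qquad\text{for }\rho\leq r.
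\end{equation}
Our aim is to replace the exponent $1$ here by an arbitrarily small one.

\begin{theorem}\label{T3.1}
There is $r_0\leq\min(1,R/4)$ such that for every $\eps>0$, every admissible pair, all $0<\rho\leq r\leq r_0$ and all bounded Borel sets $S$ with $S^r\subset\RR\times I$,
$$
P_\rho(S)\leq C(\eps,A,R)\,(r/\rho)^\eps P_r(S^r).
$$
\end{theorem}

In the following lemmas all radii are at most $r_0$, which is decreased when necessary. We start with boxes in which $E$ is small.

\begin{lemma}\label{L3.1}
There is $\sigma>0$ such that if $E(z,r)\leq\sigma$, then $P_\rho(\BB(z,r/8))\leq CE(z,r)$ for all $\rho\leq r/8$.
\end{lemma}

\begin{proof}
Rescale $\QQ(z,r)$ to $\QQ=\QQ(0,1)$ and write $E=E(z,r)$. Relations \eqref{3.1} and \eqref{3.3} are preserved, and now $x|a|+x^2|a_x|\leq Ar$. Let $g=x+t^2+y^2$. Apply the weak type inequality for the maximal function to the image of the measure $1_\QQ U^2$ under $g$. It gives $g_0\in(1/4,1/2)$ such that
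\begin{equation}\label{3.6}
\int_{\QQ\cap\{|g-g_0|<\lambda\}}U^2\leq CE\lambda\qquad\text{for all }\lambda>0.
\end{equation}
Put $h=(g_0-g)_+$, $Y'=\int h^3|\nabla U|^2$ and $Y''=\int h^3|U|^3$. Both integrals are finite.

Take $\phi=h^4$ in \eqref{3.3}. The quadratic form there equals $-4h^3(3U_x^2+U_y^2+4yU_xU_y)$. It is negative definite, because $y^2\leq1/2$ on the support. By Hardy's inequality the terms with $a$ are at most $Cr\int h^3U^2/x^2\leq Cr(Y'+E)$. Letting $t_1$ vary, we first obtain $\sup_t\|h^2U\|^2_{L_2}\leq C(Y'+Y''+E)$. Then $t_1=t_0$ gives
$$
Y'\leq C(Y''+E)+CrY'+CE^{1/2}(Y'+Y''+E)^{1/2}.
$$
So for small $r_0$
\begin{equation}\label{3.7}
Y'\leq C(Y''+E).
\end{equation}

Let $\chi\in C_0^\infty(1/4,2)$, $0\leq\chi\leq1$, $\chi=1$ on $[1/2,1]$. For $i\geq1$ put $\chi_i=\chi(2^ih)$ and
$$
\Omega_i=\{2^{-i-2}<h<2^{1-i}\},\qquad Y_i=\int_{\Omega_i}(|\nabla U|^2+|U|^3)+2^iE .
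$$
By \eqref{3.6}, $\int_{\Omega_i}U^2\leq C2^{-i}E$, and hence $\int|\nabla(\chi_iU)|^2\leq CY_i$. Take $\phi=\chi_i^2$ in \eqref{3.3}. Since $|\nabla\phi|\leq C2^i\chi_i$ and $|\LL\phi|\leq C8^i1_{\Omega_i}$, we find, again with Hardy's inequality, that $\sup_t\|\chi_iU\|^2_{L_2}\leq C2^iY_i$. Therefore by \eqref{1.6}
$$
\int|\chi_iU|^3\leq C\sup_t\|\chi_iU\|_{L_2}\Bigl(\int\chi_i^2U^2\Bigr)^{1/2}\Bigl(\int|\nabla(\chi_iU)|^2\Bigr)^{1/2}\leq CE^{1/2}Y_i .
$$
Multiplying by $8^{-i}$ and summing, we get $Y''\leq CE^{1/2}(Y'+Y''+E)$. For small $\sigma$ this and \eqref{3.7} imply $Y'\leq CE$. It remains to note that $h\geq1/10$ on $\QQ(0,1/8)$ and $\int_0^\rho U^2dx\leq\rho^2\int_0^\rho U_x^2dx$.
\end{proof}

The next lemma compensates for the vanishing of the positive term in \eqref{2.5} at $x=0$.

\begin{lemma}\label{L3.2}
If $E(z,r/2)>\sigma$, then
$$
E(z,r/2)\leq\tfrac12E(z,r)+CW(z,r)+Cr^2m(\BB(z,r)).
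$$
\end{lemma}

\begin{proof}
Let $z=0$, and write $E=E(0,r)$, $W=W(0,r)$, $m_0=r^2m(\BB(0,r))$. Take $Z=x\Theta_r/r$ in \eqref{3.4}. Then
$$
Z_x\geq r^{-1}1_{\QQ(0,r/2)}-Cr^{-2}x1_{\QQ(0,r)},\qquad|\LL Z|\leq Cr^{-3},\qquad[Z]_1+[Z]_2\leq Cr .
$$
Splitting the box at $x=\lambda r$, $0<\lambda<1$, we get $|\int U\LL Z|\leq C(\lambda E)^{1/2}+C(W/\lambda)^{1/2}$. By Young's inequality,
$$
E(0,r/2)\leq\tfrac14E+C(\lambda+r)+C\lambda^{-2}(W+m_0).
$$
Choose $\lambda$ and $r_0$ so that $C(\lambda+r_0)\leq\sigma/2$, and absorb this term in the left side.
\end{proof}

Now we turn to boxes in which $E$ is large.

\begin{lemma}\label{L3.3}
Let $\CC$ be a set of $\#\CC<\infty$ points with mutual distances at least $r/8$, and let $D=2^kr$, $k\geq1$. Then with a constant $C_0\geq1$
$$
\sum_{z\in\CC}E(z,r)\leq C_0\bigl(P_D(\CC^D)+k\,\#\CC\bigr).
$$
\end{lemma}

\begin{proof}
Put $w=r+x$ and
\begin{gather*}
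G(z)=\sum_{(t',y')\in\CC}\bigl(r^6+(t-t')^2+(y-y')^6\bigr)^{-4/3},\\
\Phi=w^8G,\qquad\Phi_0=(w^8-r^8)G,\qquad Y=\frac{\Phi_0}{1+\Phi_0}.
\end{gather*}
Since $\CC$ is separated, $r^8G\leq C$, so $1+\Phi_0\sim1+\Phi$. Count $\partial_t$ as a derivative of order $3$. A derivative of $G$ of order $j$ does not exceed $CG^{1+j/8}$. So a derivative of $\Phi_0$ of order $j$ does not exceed $Cw^{-j}\Phi(1+\Phi)^{j/8}$. Consequently, for $1\leq j\leq3$,
$$
|\partial^jY|\leq Cw^{-j}\Phi(1+\Phi)^{-13/8},\qquad Y_x\sim w^{-1}\Phi(1+\Phi)^{-2}.
$$
Let $\omega(z)\in[0,1]$ be a smooth function with compact support in $\CC^D$, equal to $1$ on $\CC^{D/2}$, with $|\partial^j\omega|\leq CD^{-j}$. Put $\Theta=\varphi(2x/D)\omega^4$, $Z=\Theta Y$ and $p=\Theta Y_x$. On the set $\{z\in\CC^D,\ x<D\}$, whose volume is at most $CD^5\#\CC$,
$$
Z_x\geq p-CD^{-1},\qquad|\LL Z|\leq C\bigl(p\,w^{-5}\min(1,\Phi)\bigr)^{1/2}+CD^{-3}.
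$$
Estimating the terms of $G$ separately, we have $\iint\min(1,\Phi)dz\leq Cw^4\#\CC$. Also $\int_0^Ddx/w\leq Ck$. Therefore
$$
\Bigl|\int U\LL Z\Bigr|\leq\frac18\int pU^2+Ck\,\#\CC+CP_D(\CC^D).
$$
Further, $0\leq Y\leq1$, $Y_x\geq0$ and $(Y_x|_{x=0})^2\leq Cr^6G$. Thus $[Z]_1\leq CD\,\#\CC$ and $[Z]_2^2\leq CD^2\#\CC$. Finally, $p\geq c/r$ on the boxes $\QQ(z,r)$, $z\in\CC$, and these boxes have bounded overlap. It remains to apply \eqref{3.4}.
\end{proof}

Denote by $\kappa(n)$ the least constant such that $P_{2^{-n}r}(S)\leq\kappa(n)P_r(S^r)$ for all admissible pairs and all $r$, $S$ as in Theorem~\ref{T3.1}. By \eqref{3.5}, $\kappa(n)\leq2^n$.

\begin{lemma}\label{L3.4}
There is $c_1\in(0,1)$ with the following property. For each $\eps\in(0,1)$ there is $n_0$ such that if $n>n_0$, $\alpha\in[\eps,1]$ and $\kappa(j)\leq2^{\alpha j}$ for $n/8\leq j<n$, then
$$
\kappa(n)\leq2^{\alpha n(1-c_1/\ln n)}.
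$$
\end{lemma}

\begin{proof}
Let $\delta\in(0,1)$ be a small constant, independent of $\eps$, which is chosen in Step~3. With $[\,\cdot\,]$ denoting the integer part, put
$$
\ell=\Bigl[\frac n{100\log_2n}\Bigr],\qquad k=\Bigl[\frac{\delta\ell}{2C_0}\Bigr],\qquad j_*=[n/4]+1,\qquad j_1=[0.7n].
$$
Take $n$ so large that $k\geq1$. Fix $r$ and $S$, and write
$$
\rho_j=2^{-j}r,\qquad E_j(z)=E(z,\rho_j),\qquad S'=S^{r/2},\qquad\Pi=P_r(S^r).
$$
Apply the hypothesis starting from the scales $\rho_1$ and $\rho_{j+3}$. With \eqref{3.5} it gives
\begin{align}
P_{\rho_j}(S')&\leq2\cdot2^{\alpha j}\Pi,&& n/5\leq j\leq3n/4,\label{3.8}\\
P_{\rho_n}(\BB(z,\rho_j/8))&\leq8\cdot2^{\alpha(n-j)}E_j(z),&& n/4\leq j\leq3n/4,\quad z\in S.\label{3.9}
\end{align}
We will cover $S$ by at most $4n$ sets, each associated with an index $j$. In each of them we choose a maximal $\rho_j/8$-separated subset $\CC$. The balls $\BB(z,\rho_j/8)$, $z\in\CC$, cover the set, and we call the sum of their $P_{\rho_n}$-measures its contribution.

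\smallskip
\emph{Step 1: large and small values of $E$.} Let $n/4\leq j\leq3n/4$. For the set $\{z\in S:E_j(z)>\delta\ell\}$ the last term in Lemma~\ref{L3.3} is absorbed, by the choice of $k$. So $\sum_\CC E_j\leq2C_0P_{\rho_{j-k}}(S')$. By \eqref{3.8} and \eqref{3.9} the contribution is at most $C2^{\alpha(n-k)}\Pi$.

By Lemma~\ref{L3.1}, the contribution of the set $\{z\in S:E_j(z)\leq\sigma\}$ is at most $C\sum_\CC E_j\leq CP_{\rho_j}(S')\leq C2^{3\alpha n/4}\Pi$.

There remains the set $S_0$ of points $z\in S$ for which
\begin{equation}\label{3.10}
\sigma<E_i(z)\leq\delta\ell\qquad\text{for all }i\in[n/4,3n/4].
\end{equation}

\smallskip
\emph{Step 2: two more families of sets.} Let $n/2\leq j\leq j_1$ and $D=2^{j-j_*}$, so that $D\geq16^\ell$. Take $Z$ and $\Psi$ from Lemma~\ref{L2.3}. For $z=(t_z,y_z)\in S$ put $\widetilde U=\rho_j^2U(t_z+\rho_j^3t,\rho_jx,y_z+\rho_jy)$ and, for $2\leq N\leq2^\ell$,
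$$
\mathcal T_{jN}(z)=\int_{\QQ(0,D)}q_N\widetilde U^2,\quad
\mathcal G_j(z)=\sum_{2\leq N\leq2^\ell}\int_{\QQ(0,D)}\widetilde q_N\widetilde U^2,\quad
\mathcal R_j(z)=\int\Psi\widetilde U .
$$

Consider the set of $z\in S_0$ with $\sum_{N>2^k}\mathcal T_{jN}(z)>1$. The sum of the translates of $q_N$ over a $1/8$-separated set is at most $CN^{-2}(1+x/N^2)^{-2}$. Dyadic decomposition in $x$ and \eqref{3.8} therefore give
$$
\#\CC\leq\sum_{N>2^k}\sum_{z\in\CC}\mathcal T_{jN}(z)\leq C\ell\max_{j_*\leq i\leq j-2k}P_{\rho_i}(S')\leq C\ell\,2^{\alpha(j-2k)}\Pi .
$$
By \eqref{3.9} and \eqref{3.10} the contribution is at most $C\ell^22^{\alpha(n-2k)}\Pi$.

Next consider the set of $z\in S_0$ with $|\mathcal R_j(z)|>1$. Rescale so that $\rho_j=1$. Replacing $U$ by $1_{S'}U$ does not change $\mathcal R_j$ on $S$ and defines it on the whole plane, as an integral over $x$ of convolutions in $z$. By \eqref{2.7},
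$$
\|\mathcal R_j\|_{H^2(\RR^2)}\leq\frac{C16^\ell}D\int_0^D\|U(\cdot,x,\cdot)\|_{L_2(S')}dx\leq C16^\ell P_{\rho_{j_*}}(S')^{1/2}.
$$
The Sobolev embedding on unit squares gives $\#\CC\leq\sum_\CC\mathcal R_j^2\leq C2^{8\ell+\alpha n/4}\Pi$. Since $j\geq n/2$, the contribution is at most $C\ell\,2^{8\ell+3\alpha n/4}\Pi$.

\smallskip
\emph{Step 3: the sets of Step 2 cover $S_0$.} Suppose that $z\in S_0$ belongs to none of them. We may assume that $z=0$ and omit this argument. The constants in this step do not depend on $\delta$.

For $n/2\leq j\leq j_1$ use the function $Z(t/\rho_j^3,x/\rho_j,y/\rho_j)$ in \eqref{3.4}. By dyadic decomposition and \eqref{3.10},
$$
\int_{\QQ(0,D)}(\varrho^{-2}+D^{-1})\widetilde U^2\leq C\delta\ell .
$$
By \eqref{2.6} it follows that $|\int\Psi'\widetilde U|\leq C(\delta\ell)^{1/2}$. Also by \eqref{2.6}, the last two terms in \eqref{3.4} are at most $Cn^2\rho_{j_*}+CE_{j_*}^{1/2}$. Since $\delta\ell\geq1$, \eqref{2.5} gives
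$$
\sum_{i=j}^{j+\ell-1}W(0,\rho_i)\leq C\Bigl(\delta\ell+\sum_{N\leq2^k}\mathcal T_{jN}+\mathcal G_j\Bigr).
$$
As $q_N\leq CN^{-2}(1+(x+|z|)/N^2)^{-2}$, for $N=2^v$ we have
$\mathcal T_{jN}\leq C\sum_{i=j_*}^{j-2v}2^{i-j+2v}E_i$. Summation of the inequalities of Lemma~\ref{L3.2} shows that
$$
\sum_{i=j+1}^{j+\ell}E_i\leq CE_j+C\sum_{i=j}^{j+\ell-1}W(0,\rho_i).
$$
Consequently,
\begin{equation}\label{3.11}
\sum_{i=j+1}^{j+\ell}E_i\leq C\Bigl(\delta\ell+\sum_{i=j-2k}^jE_i+\mathcal G_j\Bigr).
\end{equation}

The terms $\mathcal G_j$ are estimated together. In the original variables, the weight of $U^2$ which corresponds to a pair $(j,N)$ is $N^3(\lambda+|y|)/x^2$, where $\lambda=\rho_j/N$. It is supported in the set where
$$
x/10\leq|t|/\lambda^2\leq10x,\qquad N^3(\lambda+|y|)\leq3x,\qquad|z|\leq x,\qquad\rho_{j_1}\leq x<\rho_{j_*}.
$$
At a given point the first condition leaves a bounded number of values of $\lambda$. For each of them the sum over $N$ is a geometric one, and by the second condition it is at most $C/x$. Hence
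\begin{equation}\label{3.12}
\sum_j\mathcal G_j\leq C\sum_{i=j_*}^{j_1}E_i\leq Cn\delta\ell .
\end{equation}

Let $\Sigma(j)=\sum_{i=j}^{j_1}E_i$. On $[n/2,0.6n]$ this function is decreasing and lies between $\sigma n/11$ and $n^2$. That interval contains at least $4\log_2n$ consecutive intervals of length $2\ell$. So one of them, $[j_0-\ell,j_0+\ell]$, satisfies $\Sigma(j_0-\ell)\leq2\Sigma(j_0+\ell)$.

Sum \eqref{3.11} over $j_0\leq j\leq j_1$. On the left each $E_i$ with $j_0+\ell\leq i\leq j_1$ occurs $\ell$ times. On the right only indices $j_0-\ell\leq i\leq j_1$ occur, each at most $2k+1\leq2\delta\ell$ times. With \eqref{3.12} we obtain
$$
\ell\,\Sigma(j_0+\ell)\leq C\delta\ell\bigl(\Sigma(j_0+\ell)+n\bigr)\leq C\delta\ell\,(1+11/\sigma)\,\Sigma(j_0+\ell).
$$
For a sufficiently small $\delta$ this is a contradiction.

\smallskip
Adding all contributions, we find that
$$
\kappa(n)\leq Cn^3\bigl(2^{\alpha(n-k)}+2^{8\ell+3\alpha n/4}\bigr).
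$$
Since $\alpha\geq\eps$ and $k\sim\ell\sim n/\ln n$, the right side is at most $2^{\alpha(n-k/2)}$ for $n>n_0(\eps)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3.1}]
Let $\eps<1$, and let $n_0$ from Lemma~\ref{L3.4} be large. Define a non-increasing function by $\alpha(v)=1$ for $v\leq n_0$ and
$$
\alpha(v)=\max\bigl(\eps,(\ln n_0/\ln v)^{c_1/3}\bigr)\qquad\text{for }v>n_0 .
$$
We show by induction that $\kappa(n)\leq2^{n\alpha(n)}$. For $n\leq n_0$ this follows from \eqref{3.5}. For $n>n_0$ apply Lemma~\ref{L3.4} with $\alpha=\alpha(n/8)$ and note that
$$
\alpha(n/8)\leq\alpha(n)\Bigl(\frac{\ln n}{\ln n-\ln8}\Bigr)^{c_1/3}\leq\alpha(n)\Bigl(1+\frac{c_1}{\ln n}\Bigr).
$$
Since $\alpha(n)=\eps$ for large $n$, we get $\kappa(n)\leq C_\eps2^{\eps n}$. Intermediate values of $\rho$ are covered by \eqref{3.5}.
\end{proof}

\section{Existence of solutions}\label{S4}

Uniqueness and continuous dependence are already known in the natural class.

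\begin{theorem}[{\cite[Theorem~3.1]{F}}]\label{T4.1}
Let $u$ and $\widetilde u$ be weak solutions to \eqref{1.1}--\eqref{1.4} with norms in $X(Q_T)$ at most $M$. Then $\|u-\widetilde u\|_{X(Q_T)}$ does not exceed $C(T,M,b,R,L)$ times the distance between their data $(u_0,\mu_0,\nu_0,\nu_1,f)$ in
$L_2\times\HH^{1/3,1}(B_T)^2\times L_2(B_T)\times L_1(0,T;L_2)$.
\end{theorem}

So for Theorem~\ref{T1.1} it suffices to construct a solution whose norm is bounded on bounded sets of data. In the cases b) and c), reflect the data evenly across $y=L$. This gives a problem of the type d) or a), respectively, with the width $2L$. Its solution is even by Theorem~\ref{T4.1}, and the restriction solves the original problem. From now on we consider the cases a) and d). Constants may depend on $T,b,R,L,\tau,s,s_1,\zeta$ and on a bound for the norm of the data.

Extend $\mu_0$ and $\nu_0$ to $B$ by a bounded extension operator acting in $t$ only. Following \cite{F}, put $\nu_{0-}(t,y)=\nu_0(-t,y)$ and
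$$
\psi=J(t,x,y;\mu_0)\,\varphi(4x/R)+J(-t,R-x,y;\nu_{0-})\,\varphi(4-4x/R).
$$
By Lemma~\ref{L2.2}, $\psi\in X(Q_T)\cap L_2(0,T;L_\infty)$ and
\begin{gather*}
F=f-\LL\psi-b\psi_x-\psi\psi_x\in L_1(0,T;L_2),\\
U_0=u_0-\psi|_{t=0}\in L_2,\qquad\gamma_R=\nu_1-\psi_x|_{x=R}\in L_2(B_T).
\end{gather*}
Integrating by parts for the partial sums of $J$ and passing to the limit, we see that $u=U+\psi$ is a weak solution to \eqref{1.1}--\eqref{1.4} provided $U$ solves
\begin{equation}\label{4.1}
\text{problem \eqref{2.1} with}\quad v_0=U_0,\quad f_0=F,\quad f_1=-\tfrac12U^2-\psi U .
\end{equation}

\begin{lemma}\label{L4.1}
If $U\in X(Q_{t_0})$ solves \eqref{4.1} for some $t_0\leq T$, then $\|U\|_{X(Q_{t_0})}\leq C$, where $C$ does not depend on $t_0$.
\end{lemma}

\begin{proof}
Let
$$
M^2=M(t_0)^2=1+\max_{t\leq t_0}\|U(t)\|^2_{L_2}+\|\gamma_0\|^2_{L_2(B_{t_0})}.
$$
No constant below depends on $M$. Put $a=b+\psi$. After integration by parts in $x$, the right side of \eqref{2.3} takes the form of that in \eqref{3.3}. This is legitimate by Hardy's inequality and the pointwise bounds in Lemma~\ref{L2.2}. With $\phi=1+x$, identity \eqref{2.3} and \eqref{1.6} give $\|\nabla U\|^2_{L_2(Q_{t_0})}\leq CM^2(M+\|\nabla U\|_{L_2(Q_{t_0})})$. Hence
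\begin{equation}\label{4.2}
\|\nabla U\|_{L_2(Q_{t_0})}\leq CM^2 .
\end{equation}
With $\phi=1$ the same identity gives
\begin{equation}\label{4.3}
M^2\leq CM+2\int_{Q_{t_0}}|\psi_x|U^2 .
\end{equation}

Let $I=(0,L)$ in the case a). In the case d) let $I=\RR$ and extend all functions periodically. Define $m(S)$ as the left side of \eqref{3.1} with $\gamma=\gamma_0$ and with the second term replaced by
$$
\|F\|_{L_1(0,T;L_2)}\iint_S\int_0^R\frac{F^2}{\|F(t)\|_{L_2}}\,dxdz\qquad(0/0=0).
$$
By the Cauchy--Schwarz inequality, \eqref{3.1} holds. So $(U,m)$ is admissible with $A\leq C$, and $m(\RR\times(0,L))\leq CM^2$. The same is true of $U(t_0-t,R-x,y)$, with $F$ and $\gamma_0$ replaced by the reflections of $-F$ and $-\gamma_R$. The sides $x=0$ and $x=R$ are therefore treated identically. We consider the first one and write $\mu=\mu_0$, $J=J(\cdot\,;\mu)$. We may assume that $d_0\leq\min(r_0,L/12)$.

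\smallskip
\emph{Step 1: away from the corners.} Let $I'=(0,L)$ in the case d) and $I'=[d_0,L-d_0]$ in the case a). For every time interval $I_q$ of length $K^{-3}$ and every $\rho\leq R$,
\begin{equation}\label{4.4}
\iint_{I_q\times I'}\int_0^\rho U^2dxdz\leq C_\eps\rho^{1-\eps}K^{-2}M^2 .
\end{equation}
Indeed, let $r=d_0/K$ and $S=I_q\times I'$. For $\rho\leq r$ apply Theorem~\ref{T3.1}, noting that $P_r(S^r)\leq CK^{-2}M^2$. For $\rho>r$ it suffices that the left side is at most $K^{-3}M^2$.

Let $N=\max(K,\Lambda)$, and let $m_q$ be the integral of $e^{-cNx}U^2$ over $\{z\in I_q\times I'\}$. Inequality \eqref{4.4}, used with the given $K$ and with $K=1$, yields
$$
\sup_qm_q\leq C_\eps N^{\eps-1}K^{-2}M^2,\qquad\sum_qm_q\leq C_\eps N^{\eps-1}M^2 .
$$
By part 2) of Lemma~\ref{L2.2},
$$
\int_{y\in I'}|\partial_xJ_{K\Lambda}|U^2\leq N\sum_qg_qm_q\leq C_\eps N^\eps(K\Lambda)^{1/2}\|\mu_{K\Lambda}\|_{L_2(B)}M^2 .
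$$
The conditions on $\tau$ and $s$ imply that $\vartheta=1-\frac1{6\tau}-\frac1{2s}>0$ and $Y=K^{3\tau}+\Lambda^s\geq N$. We have $\|\mu_{K\Lambda}\|_{L_2(B)}\leq C/Y$ and $(K\Lambda)^{1/2}\leq Y^{1-\vartheta}$. Take $\eps=\vartheta/4$ and sum over the $O(\ln2N)$ pairs $(K,\Lambda)$ with a given $N$. Then
\begin{equation}\label{4.5}
\int_{y\in I'}|\partial_xJ_N|U^2\leq CN^{-\vartheta/2}M^2 .
\end{equation}

\smallskip
\emph{Step 2: the corners in the case a).} By symmetry it suffices to consider $y\leq d_0$. For $0<\rho\leq d_0$ take in \eqref{2.2}
$$
Z=\chi(x,y)\Bigl(\arctan\frac y\rho-\arctan\frac y{x+\rho}\Bigr),\qquad\chi=\varphi(4x/R)\varphi(4y/L).
$$
This function vanishes on $\partial\Omega$, so \eqref{3.4} remains valid for it. The $x$-derivative of the expression in parentheses is the positive harmonic function $p_\rho=y/((x+\rho)^2+y^2)$. Hence, uniformly in $\rho$,
$$
Z_x=\chi p_\rho+O(1),\qquad\LL Z=\partial_y\Bigl(\frac{\rho\chi_x}{\rho^2+y^2}\Bigr)+O(1).
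$$
Also $[Z]_1\leq C$ and $[Z]_2\leq C\rho^{-1/2}$. Integrating by parts in $y$ in the term $\int U\LL Z$ and using \eqref{4.2}, we obtain
\begin{equation}\label{4.6}
\int\chi p_\rho U^2\leq CM^2+C\rho^{-1/2}\bigl(M+\|U_y\|_{L_2(Q_{t_0})}\bigr)\leq C\rho^{-1/2}M^2 .
\end{equation}
Let $h=2^i\rho\leq d_0$, $i\geq1$, and $S_h=[0,t_0]\times[h,2h]$. Inequality \eqref{4.6} with $h$ in place of $\rho$ gives $P_{h/2}(S_h^{h/2})\leq Ch^{-1/2}M^2$. By Theorem~\ref{T3.1}, $P_\rho(S_h)\leq C(h/\rho)^{1/4}h^{-1/2}M^2$. Sum over $h$, and use \eqref{4.6} directly for $y<2\rho$. The result is
$$
\int_{x<\rho,\ y<d_0}\min(1,y/\rho)\,U^2\leq C\rho^{1/2}M^2 .
$$
For $\rho>d_0$ this is obvious. Applying it with $\rho=2^i/N$, $i\geq0$, we see that the function
$$
m_N(t)=\int_0^{d_0}\!\!\int_0^Re^{-cNx}\min(1,Ny)\,U^2dxdy
$$
has integral at most $CN^{-1/2}M^2$. Moreover, $m_N\leq M^2$. By part 3) of Lemma~\ref{L2.2},
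\begin{equation}\label{4.7}
\int_{y<d_0}|\partial_xJ_N|U^2\leq N\|h_N\|_{L_2(\RR)}\|m_N\|_{L_2(\RR)}\leq CN^{5/4-s_1}M^2 .
\end{equation}

\smallskip
\emph{Step 3: conclusion.} By \eqref{4.5} and \eqref{4.7} there is $N_0$, independent of $M$ and $t_0$, such that the terms with $N>N_0$ from both sides of the rectangle contribute at most $M^2/8$ to $\int|\psi_x|U^2$. The rest of $\psi_x$, including the terms with derivatives of the cut-off functions, is bounded. So \eqref{4.3} gives
$$
M(t_0)^2\leq C+C\int_0^{t_0}M(t)^2dt .
$$
The same holds with any smaller time in place of $t_0$. Gronwall's lemma and \eqref{4.2} finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1.1}]
For $v\in L_4(Q_{t_0})$ let $\mathcal Sv\in X(Q_{t_0})$ be the solution to \eqref{2.1} with $v_0=U_0$, $f_0=F$ and $f_1=-v^2/2-\psi v$. By Lemma~\ref{L2.1} and \eqref{1.6}, with all norms taken in $L_4(Q_{t_0})$,
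$$
\|\mathcal Sv-\mathcal S\widetilde v\|\leq C\bigl(\|v\|+\|\widetilde v\|+\|\psi\|\bigr)\|v-\widetilde v\| .
$$
The norms $\|\mathcal S0\|$ and $\|\psi\|$ tend to zero as $t_0\to0$. So for small $t_0$ the map $\mathcal S$ is a contraction of a small ball, and \eqref{4.1} has a local solution.

Let $[0,T_*)$, $T_*\leq T$, be the maximal interval to which it extends. By Lemma~\ref{L4.1}, $U\in L_4(Q_{T_*})$, so $f_1\in L_2(Q_{T_*})$. Then $U\in X(Q_{T_*})$ by Lemma~\ref{L2.1}. If $T_*<T$, the local construction would extend $U$ beyond $T_*$. Hence $T_*=T$. Lemma~\ref{L4.1} and Theorem~\ref{T4.1} give the remaining assertions.
\end{proof}

\section{Sharpness of the conditions on boundary data}\label{S5}

\begin{proof}[Proof of Theorem~\ref{T1.2}]
Let $s<1$. The function $u=l^{-(1+s)/2}e_l(y)$ solves \eqref{1.1}--\eqref{1.4} with $f=0$ and $\nu_1=0$. The norm of its data is $O(l^{(s-1)/2})$, while $\|u\|_{X(Q_T)}\geq cl^{(1-s)/2}$ for large $l$.

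Let $\tau<1/3$ and $\delta=(1-3\tau)/2$. For large $N$ put
$$
u=N^{1/2+\delta}e^{p(t-T)-Nx}e_1(y),\qquad p=N^3+(b-\lambda_1)N .
$$
Then $\LL u+bu_x=0$, so $u$ solves \eqref{1.1} with $f=uu_x$, and $\|f\|_{L_1(0,T;L_2)}\leq CN^{2\delta-3/2}\to0$. Extending $e^{p(t-T)}$ as $e^{-p|t-T|}$, we find that
$$
\|\mu_0\|_{\HH^{\tau,s}(B_T)}\leq CN^{1/2+\delta}p^{\tau-1/2}\leq CN^{-\delta}.
$$
The norms of $u_0$, $\nu_0$ and $\nu_1$ are exponentially small. At the same time $\|u(T)\|_{L_2}\geq cN^\delta$.
\end{proof}

\end{document}
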